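\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbH}{\mathbb H}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Rigidity of Stone--\v Cech remainders by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah and Shelah that the triviality of all autohomeomorphisms of the Stone--\v Cech remainder of the half-line is independent from ZFC. Rigidity is reduced to the classical case of $\omega^*$ by two applications of one combinatorial lemma. The argument needs only the Open Colouring Axiom and applies to all locally compact Polish spaces. In the opposite direction, countable saturation of the associated C*-algebra is deduced from Ramsey's theorem.
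\end{abstract}

\maketitle

This note has two parts, one for each half of the independence result of Farah and Shelah \cite{FS}. The first (\S\ref{S.Sat}) is a brief model-theoretic argument which, under the Continuum Hypothesis (CH), yields many autohomeomorphisms of the remainder of $\bbH=[0,\infty)$. The second and main part (\S\ref{S.OCA}) shows that under the Proper Forcing Axiom (PFA) there are only the obvious ones.

Let $X$ and $Y$ be locally compact, noncompact Polish spaces and write $X^*=\beta X\setminus X$. Call a homeomorphism $\Phi\colon X^*\to Y^*$ \emph{trivial} if there are compact sets $K\subseteq X$, $L\subseteq Y$ and a homeomorphism $h\colon X\setminus K\to Y\setminus L$ such that $h\cup\Phi\colon\beta X\setminus K\to\beta Y$ is continuous. This implies triviality in the sense of \cite{FS}, where $h$ is only required to be continuous.

Yu proved that CH gives nontrivial autohomeomorphisms of $\bbH^*$ (see \cite[\S 9]{Ha}). Farah and Shelah strengthened this as follows.

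\begin{theorem}\label{T.Sat}
The algebra $C(\bbH^*)$ is a countably saturated metric structure.
\end{theorem}

\begin{coro}[CH]\label{C.CH}
There are $2^{\aleph_1}$ nontrivial autohomeomorphisms of $\bbH^*$.
\end{coro}

\begin{proof}
Under CH the density character of $C(\bbH^*)$ is $\aleph_1$. By the standard back-and-forth argument, a countably saturated metric structure of density character $\aleph_1$ in a separable language has $2^{\aleph_1}$ automorphisms (see \cite[\S 16.6]{Fa19}). These are dual to autohomeomorphisms of $\bbH^*$, of which only $2^{\aleph_0}=\aleph_1$ are trivial.
\end{proof}

The principal result of \cite{FS} is the following theorem under PFA. We assume only Todor\v cevi\'c's Open Colouring Axiom (OCA), which follows from PFA and is consistent relative to ZFC (see \cite[\S 8]{To}).

\begin{theorem}[OCA]\label{T.Rigid}
The space $\bbH^*$ has no nontrivial autohomeomorphisms.
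\end{theorem}

At little extra cost we prove the same for all homeomorphisms $X^*\to Y^*$ (Theorem~\ref{T.General}). Under OCA together with Martin's Axiom this was shown by Farah and McKenney \cite{FM} for zero-dimensional spaces, and by Vignati \cite[Theorem~C]{Vi} in general. Vignati's proof rests on the noncommutative OCA lifting theorem of \cite{MV} and on Ulam stability of approximate $*$-homomorphisms, as does its extension in \cite{VY}. The recent survey \cite{Fa26} still states the theorem with both axioms.

Our proof follows the outline of \cite[\S 5]{FS}: match closed sets, match discrete sets, glue, and extend by continuity. As in \cite{FS}, the rigidity of $\omega^*$ is quoted. The other tools used there, namely Martin's Axiom, the axiom $\mathrm{OCA}_\infty$ and the Dow--Hart theorem on continuous images of $\omega^*$ \cite{DH}, are not needed, and neither is any C*-algebraic lifting theorem. The main new point is Lemma~\ref{L.Open}: the images under $\Phi$ of the inside and the outside of an open set form a pregap, which OCA separates. The same combinatorial lemma then does the gluing.

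\subsection*{Organization of the paper}
Theorem~\ref{T.Sat} is proved in \S\ref{S.Sat} and Theorem~\ref{T.Rigid} in \S\ref{S.OCA}. Either section can be read without the other. In \S\ref{S.CR} we comment on one step of \cite{FS}.

\subsection*{Notation}
We write $a\subseteq^*b$ if $a\setminus b$ is finite. This applies to functions, viewed as sets of pairs. A nonempty family of sets is \emph{$\aleph_2$-directed} if each subfamily of size at most $\aleph_1$ has a $\subseteq^*$-upper bound in the family. The closed unit disc is denoted by $\bbD$, and its powers carry the maximum metric.

\section{Saturation}\label{S.Sat}

Formulas of the logic of metric structures (see \cite[\S 2]{Fa26}) are built from norms of $*$-polynomials by applying continuous real functions and taking $\sup$ and $\inf$ over balls. After rescaling, all variables and parameters range over the unit ball. In $C(\bbH^*)=C_b(\bbH)/C_0(\bbH)$ this ball is the image of $C(\bbH,\bbD)$. For $a\in C(\bbH,\bbD^n)$ we write $\phi(a)$ for the value of $\phi$ in $C(\bbH^*)$ at the image of $a$.

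Countable saturation is the following statement. If every finite subset of a countable set of conditions $\phi_m(\bar x)=r_m$, with parameters, can be satisfied up to an arbitrarily small error, then some tuple satisfies all the conditions exactly. Our proof is a metric version of the composition method of B\"uchi \cite{Bu} and Shelah \cite{Sh}; for reduced products compare \cite{Gh}.

\subsection{Comparing functions on an interval}
Define pseudometrics $\rho_k$ on the sets $C_n=C([0,1],\bbD^n)$ by recursion on $k$. Let $\rho_0(a,a')$ be the largest of $|a(0)-a'(0)|$, $|a(1)-a'(1)|$ and the Hausdorff distance between the ranges of $a$ and $a'$. Let $\rho_{k+1}(a,a')$ be the larger of $\rho_k(a,a')$ and the Hausdorff distance, in $(C_{n+1},\rho_k)$, between
\[
\{(a,b):b\in C_1\}\quad\text{and}\quad\{(a',b):b\in C_1\}.
\]
The Hausdorff pseudometric over a totally bounded space is totally bounded. Hence, by induction, every $\rho_k$ is totally bounded and $\rho_0(a,a')\le\rho_k(a,a')\le\|a-a'\|_\infty$.

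Note that the values of $a\in C_n$ at $0$ and $1$ can be moved to any points of $\bbD^n$ within distance $\eta$ of them, while changing $a$ uniformly by at most $\eta$. To do this, add an affine function and apply the nearest point retraction onto $\bbD$ in each coordinate. We call this \emph{adjusting the ends} of $a$.

Functions on any compact interval are identified with functions on $[0,1]$ by affine rescaling. Given integers $0\le t_0<t_1<\cdots$ and $a,a'\in C(\bbH,\bbD^n)$, let
\[
a[i]=a\rs[t_i,t_{i+1}],\qquad \delta_k(a,a')=\limsup_i\rho_k(a[i],a'[i]).
\]

\begin{lemma}\label{L.Comp}
For every formula $\phi$ there is $k$ such that $a\mapsto\phi(a)$ is uniformly continuous with respect to $\delta_k$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. The norm of a $*$-polynomial $P$ at $a$ is $\limsup_i\max|P\circ a[i]|$, so in this case $k=0$ works. Connectives preserve the assertion, since formulas are bounded and $\delta_k\le\delta_{k+1}$.

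Suppose that $\phi$ is $\sup_y\psi$ or $\inf_y\psi$ and that $k$ works for $\psi$. Let $\delta_{k+1}(a,a')<\eta$ and $b\in C(\bbH,\bbD)$. For all large $i$ choose $b_i\in C_1$ with
\[
\rho_k\big((a[i],b[i]),(a'[i],b_i)\big)<\eta.
\]
The ends of $b_i$ are within $\eta$ of those of $b[i]$, and we adjust them to be equal to those of $b[i]$. The adjusted pieces, preceded by an initial part of $b$, form a function $b'\in C(\bbH,\bbD)$ with $\delta_k((a,b),(a',b'))\le2\eta$. The roles of $a$ and $a'$ are symmetric, so $k+1$ works for $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Sat}}
Fix conditions as above, in $n$ variables. Enumerate their parameters, lift them to $C(\bbH,\bbD)$, and let $c^l$ be the tuple of the first $l$ lifts. Choose $b^j\in C(\bbH,\bbD^n)$ satisfying the first $j$ conditions up to $2^{-j}$.

Let $M$ be the product, over all $k$ and $l$, of the completions of $(C_{l+n},\rho_k)$. It is compact and metrizable. For a compact interval $I\subseteq\bbH$ and $b\in C(I,\bbD^n)$, let $\tau(b)\in M$ have $(c^l\rs I,b)$ as its coordinate $(k,l)$.

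Colour a pair of integers $s<t$ by $(\tau(b^j\rs[s,t]))_j\in M^\omega$. Apply Ramsey's theorem to finer and finer finite partitions of the compact metrizable space $M^\omega$ and diagonalize. This gives $t_0<t_1<\cdots$ such that
\[
e^j=\lim_i\tau(b^j[i])
\]
exists for every $j$. Passing to a subsequence of the $b^j$, we may assume that $e^j$ converges to some $e\in M$. If $j(i)\to\infty$ slowly enough, then $\tau(b^{j(i)}[i])\to e$.

The values of $b$ at the two ends of $I$ are given by two continuous functions of $\tau(b)\in M$. At $e^j$ both functions equal $\lim_ib^j(t_i)$, so at $e$ they have a common value $z$. Adjust both ends of $b^{j(i)}[i]$ to be $z$. The size of the adjustment tends to $0$, so the pieces join into a function $b\in C(\bbH,\bbD^n)$ with $\tau(b[i])\to e$.

Now $\delta_k((c^l,b),(c^l,b^j))$ is the distance between the coordinates $(k,l)$ of $e$ and $e^j$, which tends to $0$ as $j\to\infty$. By Lemma~\ref{L.Comp}, $\phi_m(b)=\lim_j\phi_m(b^j)=r_m$ for all $m$. \qed

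\section{Rigidity under the Open Colouring Axiom}\label{S.OCA}

OCA is the following statement. Given a separable metric space and an open set $\cK$ of unordered pairs of its points, either there is an uncountable set all of whose pairs are in $\cK$, or the space is a countable union of sets none of whose pairs are in $\cK$. We quote two of its consequences.
\begin{enumerate}
\item[(A)] Any $\aleph_1$ functions in $\omega^\omega$ are eventually dominated by a single function \cite{To}.
\item[(B)] Every autohomeomorphism of $\omega^*$ is induced by a bijection between cofinite subsets of $\omega$.
\end{enumerate}
Statement (B) is due to Shelah and Stepr\=ans \cite{SS} under PFA, to Veli\v ckovi\'c \cite{Ve} under OCA and Martin's Axiom, and to De Bondt, Farah and Vignati \cite[Theorem~1]{DFV} under OCA alone. For the PFA theorem of \cite{FS}, the first of these references suffices.

Theorem~\ref{T.Rigid} is the case $X=Y=\bbH$ of the following.

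\begin{thm}[OCA]\label{T.General}
For locally compact, noncompact Polish spaces $X$ and $Y$, every homeomorphism $\Phi\colon X^*\to Y^*$ is trivial.
\end{thm}

Apart from (A) and (B), OCA enters only through the next lemma. This is Todor\v cevi\'c's argument for gaps and coherent families of functions (\cite[\S 8]{To}; see also \cite[\S 2.2]{Fa00}).

\begin{lemma}[OCA]\label{L.Unif}
Let $\cF$ be an $\aleph_2$-directed family of partial functions from a countable set $S$ to $\{0,1\}$. Then there is $\chi\colon S\to\{0,1\}$ such that $p\subseteq^*\chi$ for all $p\in\cF$.
\end{lemma}

\begin{proof}
View $\cF$ as a subspace of $3^S$, and let $\cK$ be the open set of all $\{p,q\}$ such that $p\cup q$ is not a function. Suppose that some subfamily of size $\aleph_1$ has all its pairs in $\cK$, and let $r\in\cF$ bound it. The sets $p\setminus r$ are finite, so $p\setminus r=q\setminus r$ for two distinct members $p,q$ of the subfamily. But an element of $p\cup q$ outside $r$ then belongs to both $p$ and $q$, so it conflicts with no element of $p\cup q$. Two elements of $r$ do not conflict either. Thus $\{p,q\}\notin\cK$, a contradiction.

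Therefore $\cF=\bigcup_n\cF_n$, where each $\bigcup\cF_n$ is a function. Some $\cF_n$ is $\subseteq^*$-cofinal in $\cF$. Otherwise, choose $p_n\in\cF$ with no upper bound in $\cF_n$; a common bound of all $p_n$ would lie in no $\cF_n$. For a cofinal $\cF_n$, any total extension $\chi$ of $\bigcup\cF_n$ is as required.
\end{proof}

\subsection{Preliminaries}
Fix $X$, $Y$ and $\Phi$. Give $X$ and $Y$ compatible metrics in which closed balls are compact, and write $|x|$ for the distance of $x$ from a base point. Whatever we prove for $X$ and $\Phi$ holds equally for $Y$ and $\Phi^{-1}$.

For $S\subseteq X$ let $S^*$ be the set of points of $X^*$ in the closure of $S$ in $\beta X$. Then $S^*=(\overline S)^*$, and $S^*$ is empty exactly when $S$ is bounded. For closed $F$ and $G$ we have $(F\cap G)^*=F^*\cap G^*$, by normality. A set is \emph{sparse} if its bounded subsets are finite, that is, if it is closed and discrete. By $\cD(Q)$ we denote the family of sparse subsets of $Q$. The next two lemmas are folklore.

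\begin{lemma}\label{L.Dense}
If an open set $O\subseteq X^*$ meets $S^*$, then $a^*\subseteq O$ for some infinite sparse $a\subseteq S$.
\end{lemma}

\begin{proof}
Take a continuous $u\colon\beta X\to[0,1]$ which is $1$ at a point of $O\cap S^*$ and $0$ on $X^*\setminus O$. The set $\{x\in S:u(x)>1/2\}$ is unbounded, and any infinite sparse subset of it will do.
\end{proof}

\begin{lemma}[OCA]\label{L.Bound}\leavevmode
\begin{enumerate}
\item If $Q\subseteq X$ is countable, then $\cD(Q)$ is $\aleph_2$-directed.
\item If $G\subseteq X$ is closed, then a union of $\aleph_1$ compact subsets of $X^*\setminus G^*$ has closure disjoint from $G^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_n=\{x:n\le|x|\le n+1\}$, and enumerate $Q$ as $(q_k)$. For $f\in\omega^\omega$ let
\[
a_f=\bigcup_n\{q_k\in R_n:k\le f(n)\},\qquad
F_f=\bigcup_n\{x\in R_n:\dist(x,G)\ge2^{-f(n)}\}.
\]
Each $a_f$ is sparse, and every member of $\cD(Q)$ is included in some $a_f$. Each $F_f$ is closed and disjoint from $G$, and every closed set disjoint from $G$ is included in some $F_f$. By Urysohn's lemma in $\beta X$, it follows that every compact subset of $X^*\setminus G^*$ is included in some $F_f^*$. If $f'$ eventually dominates $f$, then $a_f\subseteq^*a_{f'}$ and $F_f^*\subseteq F_{f'}^*$. Both assertions now follow from (A).
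\end{proof}

For $g\in C(\beta Y)$ let $\hat g\in C(\beta X)$ be an extension of $g\circ\Phi$. It is unique modulo $C_0(X)$. A function $h$ from a set $S\subseteq X$ to $Y$, continuous or not, \emph{induces} $\Phi$ if for every $g\in C(\beta Y)$
\begin{equation}\label{E.Ind}
\hat g(x)-g(h(x))\to0\qquad\text{as $x\to\infty$ in $S$.}
\end{equation}
If $S$ is sparse, this says that $\beta h$ agrees with $\Phi$ on $S^*$. If $S=X\setminus K$ for a compact $K$ and $h$ is continuous, it says that $h\cup\Phi$ is continuous. Clearly, $h$ induces $\Phi$ if all its restrictions to sparse sets do.

\begin{lemma}\label{L.Unique}
If $h$ induces $\Phi$, then $h(x)\to\infty$ as $x\to\infty$. Two functions which induce $\Phi$ agree on their common domain outside a bounded set.
\end{lemma}

\begin{proof}
For the first assertion, apply \eqref{E.Ind} with $\hat g=0$ to a function $g\in C_0(Y)$ which is strictly positive on $Y$. For the second, suppose that $x_n\to\infty$ and that the two functions take values $y_n\ne y_n'$ at $x_n$. Both sequences of values tend to infinity. Along a subsequence, $\{y_n\}$ and $\{y_n'\}$ are therefore disjoint closed sets. Take $g$ equal to $0$ on the first and $1$ on the second. Along this subsequence $\hat g(x_n)$ tends to both $0$ and $1$, which is absurd.
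\end{proof}

\subsection{Images of open sets and of sparse sets}

\begin{lemma}[OCA]\label{L.Open}
For every open $U\subseteq X$ there is $Z\subseteq Y$ such that $\Phi[U^*]=Z^*$.
\end{lemma}

\begin{proof}
Let $G=X\setminus U$, fix a countable dense $Q\subseteq Y$, and put
\[
\cA=\{a\in\cD(Q):a^*\cap\Phi[G^*]=\emptyset\},\qquad
\cB=\{b\in\cD(Q):b^*\cap\Phi[U^*]=\emptyset\}.
\]
We check that $\cA$ is $\aleph_2$-directed. Let $a_\xi\in\cA$ for $\xi<\omega_1$. By Lemma~\ref{L.Bound}(2), applied to the sets $\Phi^{-1}[a_\xi^*]$, there is a continuous $u\colon\beta Y\to[0,1]$ which is $1$ on every $a_\xi^*$ and $0$ on $\Phi[G^*]$. By Lemma~\ref{L.Bound}(1), some $a\in\cD(Q)$ bounds all $a_\xi$. Then $\{y\in a:u(y)>1/2\}$ belongs to $\cA$ and still bounds all $a_\xi$. The same argument, with $\overline U$ in place of $G$, applies to $\cB$.

Since $U^*\cup G^*=X^*$, the set $a\cap b$ is finite for all $a\in\cA$ and $b\in\cB$. Hence the partial functions $(a\times\{1\})\cup(b\times\{0\})$, for disjoint $a\in\cA$ and $b\in\cB$, form an $\aleph_2$-directed family. Lemma~\ref{L.Unif} gives $Z\subseteq Q$ such that $a\subseteq^*Z$ for all $a\in\cA$ and $b\cap Z$ is finite for all $b\in\cB$.

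If $Z^*\not\subseteq\Phi[U^*]$, then by Lemma~\ref{L.Dense} some infinite subset of $Z$ belongs to $\cB$. This is impossible, so $Z^*\subseteq\Phi[U^*]$.

For the converse, suppose that the open set $O=X^*\setminus\Phi^{-1}[Z^*]$ meets $U^*$. By Lemma~\ref{L.Dense}, $O$ includes $c^*$ for an infinite sparse $c\subseteq U$. As $c^*\cap G^*=\emptyset$, the open set $O\setminus G^*$ is nonempty. Since $Q^*=Y^*$, the same lemma gives an infinite $a\in\cD(Q)$ with $a^*\subseteq\Phi[O\setminus G^*]$. Then $a\in\cA$, and so $a^*\subseteq Z^*$. But $\Phi[O]$ is disjoint from $Z^*$, a contradiction.
\end{proof}

\begin{lemma}[OCA]\label{L.Sparse}
For every sparse $D\subseteq X$ some function $h_D\colon D\to Y$ induces $\Phi$.
\end{lemma}

\begin{proof}
We may assume that $D$ is infinite. First we write $D=\overline{U_0}\cap\overline{U_1}$ with $U_0$ and $U_1$ open. Surround the points $d\in D$ by open balls $B_d$ of radius at most $1$ with pairwise disjoint closures. If $d$ is isolated in $X$, put it into both $U_0$ and $U_1$. Otherwise choose a sequence of balls in $B_d$ which have pairwise disjoint closures and converge to $d$, and put them alternately into $U_0$ and $U_1$.

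By Lemma~\ref{L.Open}, $\Phi[D^*]=\Phi[U_0^*]\cap\Phi[U_1^*]=E^*$ for a closed set $E\subseteq Y$. The same argument applies to $\Phi^{-1}$ and sparse subsets of $Y$.

We claim that the non-isolated points of $E$ form a bounded set. If not, let $T$ be an infinite sparse set of such points. Then $\Phi^{-1}[T^*]=C^*$ for a closed $C\subseteq X$. As $C^*\subseteq D^*$, we have $C^*=(C\cap D)^*$, and this set is relatively open in $D^*$. So $T^*=O\cap E^*$ for an open $O\subseteq Y^*$. Since $E\setminus T$ is dense in $E$, Lemma~\ref{L.Dense} gives an infinite sparse $a\subseteq E\setminus T$ with $a^*\subseteq O\cap E^*=T^*$. This is impossible, because $a$ and $T$ are disjoint closed sets.

After removing an open ball from $E$, we may therefore assume that $E$ is sparse. Then $D^*$ and $E^*$ are the remainders of countable discrete spaces. Now (B), applied to $\Phi\rs D^*$, provides $h_D$.
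\end{proof}

\subsection{Gluing and extending}

\begin{lemma}[OCA]\label{L.Glue}
For every countable $Q\subseteq X$ some function $h\colon Q\to Y$ induces $\Phi$.
\end{lemma}

\begin{proof}
Identify $Y$, as a set, with a subset of $2^\omega$. For $D\in\cD(Q)$ and $f\colon Q\to\omega$ define a partial function on $Q\times\omega$ by
\[
p_{D,f}(d,k)=h_D(d)(k)\qquad\text{for $d\in D$ and $k\le f(d)$.}
\]
Suppose that $D\subseteq^*D'$ and that $f\le f'$ at all but finitely many points. By Lemma~\ref{L.Unique}, $h_D\subseteq^*h_{D'}$, and hence $p_{D,f}\subseteq^*p_{D',f'}$. By (A) and Lemma~\ref{L.Bound}(1), the functions $p_{D,f}$ form an $\aleph_2$-directed family. Let $\chi\colon Q\times\omega\to\{0,1\}$ be given by Lemma~\ref{L.Unif}. Put $h(d)=\chi(d,\cdot)$ if this sequence is in $Y$, and let $h(d)$ be any point of $Y$ otherwise.

Fix $D\in\cD(Q)$. If $\chi(d,\cdot)\ne h_D(d)$ for infinitely many $d\in D$, then for each such $d$ let $f(d)$ be a place where these two sequences differ. This gives $p_{D,f}\not\subseteq^*\chi$, a contradiction. Thus $h_D\subseteq^*h$ for all $D\in\cD(Q)$, and so $h$ induces $\Phi$.
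\end{proof}

\begin{lemma}\label{L.Extend}
If $Q\subseteq X$ is dense and $h\colon Q\to Y$ induces $\Phi$, then $\Phi$ is induced by a continuous function defined outside a compact subset of $X$.
\end{lemma}

\begin{proof}
Call $x\in X$ \emph{good} if $h$ maps every sequence in $Q$ converging to $x$ to a convergent sequence in $Y$. Suppose that there are points $x_n\to\infty$ which are not good. For each $n$ choose $d_{n,i}\in Q$, within distance $1$ of $x_n$, such that $\lim_id_{n,i}=x_n$ while the sequence $y_{n,i}=h(d_{n,i})$, for $i\in\omega$, diverges.

We find $g\in C(\beta Y)$ such that, for infinitely many $n$, both $0$ and $1$ are cluster values of $(g(y_{n,i}))_i$. There are two cases.

If infinitely many of the sequences $(y_{n,i})_i$ are unbounded, discard the others. Thin out the remaining ones diagonally, so that the points $y_{n,i}$ are all distinct and form a sparse set. By Tietze's theorem there is $g$ such that $g(y_{n,i})$ is the parity of $i$.

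Otherwise, for all large $n$ the $n$th sequence has two distinct cluster points $y_n,y_n'\in Y$. They tend to infinity with $n$, by Lemma~\ref{L.Unique}. Along a subsequence, $\{y_n\}$ and $\{y_n'\}$ are disjoint closed sets, and we take $g$ equal to $0$ on the first and $1$ on the second.

In either case, since $\hat g(d_{n,i})$ converges as $i\to\infty$, we have
\[
\sup_i|\hat g(d_{n,i})-g(h(d_{n,i}))|\ge1/2
\]
for infinitely many $n$. This contradicts \eqref{E.Ind}.

So all points outside a compact set $K$ are good. For $x\notin K$ let $\bar h(x)=\lim_ih(d_i)$, where $d_i\in Q$ and $d_i\to x$. Interleaving two sequences shows that this does not depend on the choice of $(d_i)$. A function defined by limits along a dense set is continuous, and \eqref{E.Ind} passes from $h$ to $\bar h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.General}]
By Lemmas~\ref{L.Glue} and~\ref{L.Extend}, there are continuous functions $h$ and $h'$, defined outside compact subsets of $X$ and $Y$, which induce $\Phi$ and $\Phi^{-1}$ respectively. By Lemma~\ref{L.Unique}, $h'\circ h$ is defined outside a bounded set. By \eqref{E.Ind} it induces the identity of $X^*$. Lemma~\ref{L.Unique}, applied to this identity, gives a compact $K\subseteq X$ outside which $h'(h(x))=x$. Likewise, $h(h'(y))=y$ outside a compact $L\subseteq Y$. The sets
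\[
\{x\in X\setminus K:h(x)\notin L\}\quad\text{and}\quad\{y\in Y\setminus L:h'(y)\notin K\}
\]
are open and have compact complements, and $h$ maps the first onto the second with inverse $h'$. Since $h$ induces $\Phi$, the latter is trivial.
\end{proof}

\section{Concluding remarks}\label{S.CR}

Theorem~\ref{T.General} includes \cite[Theorem~5.3]{FS}, which has the additional hypothesis that $\Phi$ maps remainders of closed sets to remainders of closed sets. For $\bbH$, the arXiv version of \cite{FS} derives this hypothesis in ZFC from a criterion (Lemma~5.2(2) there). The criterion says that a closed $F\subseteq\bbH^*$ is the remainder of a closed set if removing any nonempty relatively open $W\subseteq F$ disconnects $\bbH^*$.

We could not use it in place of Lemma~\ref{L.Open}, because it fails as stated. Let $F$ be the closure of $\bigcup_na_n^*$, where the $a_n$ are disjoint infinite subsets of $\omega\subseteq\bbH$. This is a subset of $\omega^*$ which is not open in $\omega^*$, so it is not the remainder of a closed set. Yet every $W$ as above includes $b^*$ for some infinite $b\subseteq\omega$. The remainders of the two unions of alternate intervals between points of $b$ then split $\bbH^*\setminus W$ into two nonempty, disjoint, relatively closed sets.

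\end{document}
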